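\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\Qv}{Q^{\vee}}
\newcommand{\ts}{\mathbf{27}}
\newcommand{\tsb}{\overline{\mathbf{27}}}
\newcommand{\fs}{\mathbf{56}}
\newcommand{\hyp}[1]{(#1;q)_\infty}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Constant terms and bilateral sums for $E_6$ and $E_7$]
{Bilateral sums for $E_6$ and $E_7$ and constant term identities of
Askey--Wilson type}
\author{Claude}
\date{Autonomous unpublished manuscript}

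\begin{abstract}
A representation of a simple Lie algebra determines a constant term and a
bilateral sum, which generalize the Askey--Wilson integral and Bailey's
${}_6\psi_6$ series. We prove an integrality theorem for both, valid for every
representation, and a criterion under which both are infinite products read off
from the Hilbert series of the ring of invariants. We then prove the product
formulas for four $27$-dimensional representations of $E_6$ and three
$56$-dimensional representations of $E_7$. With the known Hilbert series, these
are the identities conjectured by Okazaki and Smith.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of rank $r$, with roots $\Delta$, Weyl
group $W$ and coroot lattice $\Qv$. Let $V=V_1\oplus\dots\oplus V_N$ be a
finite dimensional representation, and attach a variable $a_i$ to $V_i$.
Throughout, $\mu$ runs over the weights of $V$ with multiplicity, and $a_\mu$
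is the variable of the summand to which $\mu$ belongs. We consider the constant
term and the bilateral sum
\begin{align}
I(a;q)&:=\frac{\hyp{q}^r}{|W|}\,
\ct\left(\frac{\prod_{\alpha\in\Delta}\hyp{e^\alpha}}
{\prod_\mu\hyp{a_\mu e^\mu}}\right),\label{defI}\\
S(a;q)&:=\frac1{\hyp{q}^r}\sum_{\beta\in\Qv}
\frac{\prod_\mu\hyp{q^{1+(\mu,\beta)}a_\mu s^\mu}}
{\prod_{\alpha\in\Delta}\hyp{q^{1+(\alpha,\beta)}s^\alpha}}.\label{defS}
\end{align}
Here $\ct$ is the coefficient of $e^0$, and $s$ is a point of the maximal torus
of the simply connected group. The sum turns out not to depend on $s$.

For four copies of the two dimensional representation of $sl_2$, these are the
Askey--Wilson integral and Bailey's ${}_6\psi_6$ series \cite{gr}. For $V=\g$,
the evaluation of $I$ is the equal parameter case of Macdonald's constant term
conjecture, proved by Cherednik \cite{cher}, and $S$ is essentially the affine
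Hall--Littlewood function of weight zero \cite{mac,fgt}. Gustafson found product
formulas for the classical types and $G_2$ \cite{gus1,gus2}, and Ito did so for
$F_4$ \cite{ito}. Guided by dualities of three dimensional gauge theories,
Okazaki and Smith \cite{os} conjectured such formulas for $E_6$ with four
$27$-dimensional summands and for $E_7$ with three $56$-dimensional summands. We
know of no earlier proof of these conjectures.

We obtain them here from a general principle. At $q=0$, the constant term is the
Hilbert series of the invariants of $V$, which can be written uniquely as
\begin{equation}\label{hilb}
H(a)=\prod_{n\ne0}(1-a^n)^{-f_n},\qquad n\in\ZZ_{\ge0}^N,\quad f_n\in\ZZ.
\end{equation}
We show that for a large class of $V$, including the exceptional cases above,
this series determines everything:
\begin{equation}\label{main}
I(a;q)=\prod_{n\neq0}\hyp{a^n}^{-f_n},\qquad
S(a;q)=\prod_{n\ne0}\hyp{qa^n}^{f_n}.
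\end{equation}

Our use of a bilateral series follows Viswanath \cite{vis}. For $A_1^{(1)}$, he
writes a Hall--Littlewood function as a bilateral series over the affine Weyl
group, and recovers the unknown series in $q$, and with it a constant term, from
the principal specialization. He evaluates the specialized series by Bailey's
formula. For $E_6$ and $E_7$ the analog of that formula is what we have to
prove, and we use two pieces of information. When $q$ is a
root of unity, the constant term functional reduces to a deformed principal
specialization, and this controls the poles of $\log I$ in $q$. The bilateral
series controls $I$ at $q=\infty$. Together with the value at $q=0$, these facts
force \eqref{main}.

Some other ingredients also have precedents. The summation by parts in
\S\ref{ctsec} is in the style of Aomoto \cite{aom}. The role of the principal
element goes back to Kostant \cite{kos}, and deformations of the kind used in
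\S\ref{prsec} occur in Teleman--Woodward \cite{tw}. Theorem \ref{intthm} is an
admissibility statement in the sense of Kontsevich--Soibelman \cite{ks}; the
comparison of residues at roots of unity appears, for Nahm sums, in
\cite{gswz}. The proof of \eqref{main} uses no knowledge of $H(a)$. Only to list
the exponents $f_n$ explicitly do we quote $H(a)$ from the literature.

Section \ref{ctsec} sets up the functional and relates $I$ to $S$. Section
\ref{prsec} treats roots of unity. Section \ref{mainsec} proves the integrality
theorem, the general criterion and the exceptional cases (theorems
\ref{intthm}--\ref{excthm}), and ends with the explicit identities (corollaries
\ref{ctcor} and \ref{sumcor}). An appendix records the standard facts that we
use.

\section{Constant terms and Weyl group sums}\label{ctsec}

\subsection{}
Let $P$ be the weight lattice, $\theta$ the highest root, $\rho$ the Weyl
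vector and $\varepsilon$ the sign character. Normalize the invariant form by
$(\theta,\theta)=2$. Then $\Qv$ is an even sublattice of $P$, and
$h:=(\rho,\theta)+1$ is the dual Coxeter number. Put $\TT:=\mathrm{Hom}(P,\CC^*)$.
We use $(x;q)_m:=\hyp{x}/\hyp{q^mx}$ for $m\in\ZZ$.

The group $\hW:=W\ltimes h\Qv$ is generated by the reflections in the
hyperplanes $(\nu,\alpha)\in h\ZZ$. The only weight in its open fundamental
alcove is $\rho$. Hence each $\nu\in P$ is either fixed by a reflection in
$\hW$, or equal to $\gamma\rho$ for a unique $\gamma\in\hW$. Set $J_\nu:=0$ in
the first case, and
\[
J_\nu:=\varepsilon(\gamma)\,q^{((\nu,\nu)-(\rho,\rho))/2h}
\]
in the second. For $w\in W$ and $\beta\in\Qv$ we have
\begin{equation}\label{Jsym}
J_{w\nu}=\varepsilon(w)J_\nu,\qquad
J_{\nu+h\beta}=q^{(\nu,\beta)+h(\beta,\beta)/2}J_\nu .
\end{equation}
Let $\cJ$ be the linear functional $e^\nu\mapsto J_\nu$, applied
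coefficientwise to power series in $a=(a_1,\dots,a_N)$. Let
\[
D:=\sum_{w\in W}\varepsilon(w)e^{w\rho},\qquad
E:=\prod_\mu\hyp{a_\mu e^\mu}^{-1}\in\QQ(q)[P][[a]].
\]
The denominator identity \eqref{denom} gives
$I=|W|^{-1}\cJ(DE)=\cJ(e^\rho E)$. Thus the coefficient of each $a^n$ in $I$ is
a rational function of $q$, whose Taylor series at $q=0$ lies in $\ZZ[[q]]$. By
the Molien--Weyl formula, $I(a;0)=H(a)$.

\subsection{}
Define $\tau_\beta e^\lambda:=q^{(\lambda,\beta)}e^\lambda$ and
\[
\varphi(g):=\frac{\cJ(gE)}{\cJ(e^\rho E)},\qquad
B_\beta:=\frac{\tau_\beta E}{E}=\prod_\mu(a_\mu e^\mu;q)_{(\mu,\beta)}.
\]
Since $E$ is $W$-invariant, \eqref{Jsym} becomes
\begin{align}
\varphi(wg)&=\varepsilon(w)\,\varphi(g),\label{R1}\\
\varphi(e^{h\beta}g)&=q^{h(\beta,\beta)/2}\,
\varphi\bigl(\tau_\beta(g)B_\beta\bigr).\label{R2}
\end{align}
Put $\Lambda:=\QQ[q^{\pm1}]$. Note that $B_\beta\in\Lambda[P][[a]]$, and that
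$B_\beta=1$ at $a=0$.

\begin{proposition}\label{polyprop}
The functional $\varphi$ maps $\Lambda[P][[a]]$ into $\Lambda[[a]]$.
\end{proposition}

\noindent{\em Proof:}
Let $\varphi_m(\nu)$ be the part of $\varphi(e^\nu)$ of total degree $m$ in $a$.
Suppose that the parts of smaller degree lie in $\Lambda[a]$ for all $\nu$. Then
\eqref{R1} and \eqref{R2} give
\[
\varphi_m(\gamma\nu)\equiv\varepsilon(\gamma)\,
q^{((\gamma\nu,\gamma\nu)-(\nu,\nu))/2h}\,\varphi_m(\nu)\pmod{\Lambda[a]}
\]
for all $\gamma\in\hW$. If a reflection fixes $\nu$, this says
$2\varphi_m(\nu)\equiv0$. Every other weight lies in $\hW\rho$, and
$\varphi(e^\rho)=1$. \qed

\subsection{}
Let $0<|q|<1$, and let $s\in\TT$ satisfy $s^\alpha\notin q^{\ZZ}$ for all roots
$\alpha$. Unless we say otherwise, \eqref{defS} is read as a power series in
$a$: each term is expanded, and each coefficient is then summed over $\beta$.

\begin{proposition}\label{dualprop}
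These sums converge, and $S(a;q)=I(a;q^{-1})$ coefficientwise.
\end{proposition}

\noindent{\em Proof:}
Put $\bJ:=\sum_\nu J_\nu e^\nu$. By Euler's two expansions,
$\prod_\mu\hyp{qa_\mu e^\mu}$ is the series $E$ with $q$ replaced by $q^{-1}$.
Its coefficients are $W$-invariant Laurent polynomials. By \eqref{denom}, it is
therefore enough to show that
\[
\sum_{\beta\in\Qv}\tau_\beta(\chi D/\bJ)=\cJ(e^\rho\chi)\big|_{q\to q^{-1}}
\]
for $\chi\in\QQ[P]^W$. We may assume that
$\chi D=\sum_w\varepsilon(w)e^{w\nu}$, so that $\cJ(e^\rho\chi)=J_\nu$. From
\eqref{Jsym}, $\tau_\beta\bJ=q^{-h(\beta,\beta)/2}e^{-h\beta}\bJ$. So the left
side is the convergent sum
\[
\bJ^{-1}\sum_{\gamma\in\hW}\varepsilon(\gamma)\,
q^{((\gamma\nu,\gamma\nu)-(\nu,\nu))/2h}e^{\gamma\nu}.
\]
This is zero if a reflection fixes $\nu$, and is $J_\nu(q^{-1})$ otherwise. \qed

\section{The principal specialization at roots of unity}\label{prsec}

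Let $x_0\in\TT$ be the principal element,
$x_0^\lambda:=\exp(2\pi i(\lambda,\rho)/h)$. For simply laced $\g$, evaluation
at $x_0$ is the principal specialization $e^{\alpha_i}\mapsto v$ with $v$ a
primitive $h$-th root of unity.

Fix a root of unity $\zeta$ of order $d\ge1$. By proposition \ref{polyprop} we
may put $q=\zeta$ in $\varphi$. This gives a $\CC[[a]]$-linear functional
$\varphi_\zeta$ on $\CC[P][[a]]$ which satisfies \eqref{R1} and \eqref{R2}. We
now compute it.

\subsection{}
At $q=\zeta$ the operator $\tau_{d\beta}$ is the identity, and
$(x;\zeta)_{dm}=(1-x^d)^m$. So \eqref{R2}, applied to $d\beta$, shows that
$\varphi_\zeta$ vanishes on the ideal defined by the equations
\begin{equation}\label{bethe}
y^{dh\beta}=\prod_\mu\bigl(1-a_\mu^d\,y^{d\mu}\bigr)^{(\mu,\beta)}
\qquad(\beta\in\Qv).
\end{equation}
Both sides are multiplicative in $\beta$, so $r$ of these equations suffice. At
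$a=0$ they define a finite reduced subgroup of $\TT$. By Hensel's lemma, each of
its points lifts to a unique solution $y\in\mathrm{Hom}(P,\CC[[a]]^\times)$. By
Nakayama's lemma, evaluation at these solutions identifies the quotient ring
with a finite product of copies of $\CC[[a]]$. Hence
\[
\varphi_\zeta(g)=\sum_y c_y\,g(y),\qquad c_y\in\CC[[a]].
\]
The solutions are permuted by $W$, and $c_{wy}=\varepsilon(w)c_y$ by \eqref{R1}.
They are also permuted by $y\mapsto\zeta^\beta y$, where
$(\zeta^\beta y)^\lambda:=\zeta^{(\lambda,\beta)}y^\lambda$. Comparing
coefficients in \eqref{R2} gives
\begin{equation}\label{cshift}
c_{\zeta^\beta y}\,(\zeta^\beta y)^{h\beta}
=\zeta^{h(\beta,\beta)/2}\,c_y\,B_\beta(y).
\end{equation}

\subsection{}
For $d=1$, the solutions at $a=0$ are the points
$\lambda\mapsto\exp(2\pi i(\lambda,\nu)/h)$ with $\nu\in P/h\Qv$. Such a point
is either $W$-conjugate to $x_0$, or takes the value $1$ on some root. Let
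$x(a)$ be the lift of $x_0$.

For general $d$, the point $y^d$ solves the system for $d=1$ with $a$ replaced
by $a^d:=(a_1^d,\dots,a_N^d)$. We claim that $c_y=0$ unless $y^d$ is
$W$-conjugate to $x(a^d)$.

If it is not, then $y^{d\alpha}=1$ at $a=0$ for some root $\alpha$. By the
uniqueness of lifts, the reflection $r_\alpha$ fixes $y^d$. Thus
$y^{2d\alpha}=1$, and so $y^{d\alpha}=1$ identically. Write $y^\alpha=\zeta^j$
and put $\beta:=-j\alpha^\vee$. Then
\[
\zeta^\beta y=r_\alpha y,\qquad
(r_\alpha y)^{h\beta}=\zeta^{2hj^2/(\alpha,\alpha)}=\zeta^{h(\beta,\beta)/2}.
\]
Equation \eqref{cshift} now reads $-c_y=c_yB_\beta(y)$. Since $1+B_\beta(y)$ is
a unit, the claim follows.

\subsection{}
Let
\[
R_d(a;q):=\frac{I(q^da;q)}{I(a;q)}
=\varphi\Bigl(e^\rho\prod_\mu(a_\mu e^\mu;q)_d\Bigr)\in\Lambda[[a]].
\]
At $q=\zeta$ the product becomes $\prod_\mu(1-a_\mu^de^{d\mu})$. By the claim
and $W$-invariance, it takes the same value at all $y$ with $c_y\neq0$. As
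$\varphi_\zeta(e^\rho)=1$, we get
\[
R_d(a;\zeta)=\prod_\mu\bigl(1-a_\mu^d\,x(a^d)^\mu\bigr).
\]
Comparing this with the case $d=1$ proves the following.

\begin{proposition}\label{frobprop}
If $\zeta$ has order $d$, then $R_d(a;\zeta)=R_1(a^d;1)$. \qed
\end{proposition}

\section{Main theorems}\label{mainsec}

\subsection{Arbitrary $V$}
Write $\log I=\sum_{n\ne0}c_n(q)a^n$, and define $F_n\in\QQ(q)$ by
\begin{equation}\label{plog}
c_n(q)=\sum_{k\mid n}\frac1k\,F_{n/k}(q^k).
\end{equation}
Here $k\mid n$ means that $k$ divides every $n_i$. Put $|n|:=\sum_in_i$.

The coefficient of $a^n$ in $\log R_d$ is $(q^{d|n|}-1)c_n$, and it lies in
$\Lambda$. So the poles of $c_n$ in $\CC^*$ are simple and lie at roots of
unity. Let $p_n(\zeta):=\lim_{q\to\zeta}(q/\zeta-1)c_n(q)$. For $\zeta$ of order
$d$, proposition \ref{frobprop} says that
$d|n|\,p_n(\zeta)=(|n|/d)\,p_{n/d}(1)$, that is,
\begin{equation}\label{resid}
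p_n(\zeta)=d^{-2}p_{n/d}(1).
\end{equation}
The right side is to be read as $0$ if $d\nmid n$.

We show by induction on $|n|$ that $F_n$ has no pole in $\CC^*$ except possibly
a simple one at $q=1$. Call the residue there $u_n$. For $k>1$, the $k$-th term
of \eqref{plog} contributes $u_{n/k}/k^2$ to $p_n(\zeta)$ if $d\mid k$, and
nothing otherwise. When $d>1$, these contributions add up to
$d^{-2}p_{n/d}(1)$. By \eqref{resid}, $F_n$ is regular at $\zeta$, and the
induction is complete.

On the other hand, if $F_n=\sum_{j\ge0}F_{n,j}q^j$ near $q=0$, then
$I=\prod_{n,j}(1-q^ja^n)^{-F_{n,j}}$. Since $I\in\ZZ[[q,a]]$, the $F_{n,j}$ are
integers. Therefore $(1-q)F_n\in\ZZ[q]$, and we have proved:

\begin{theorem}\label{intthm}
For every $\g$ and $V$ there are polynomials $f_n(q)=\sum_jf_{n,j}q^j$ in
$\ZZ[q]$, with $f_n(0)=f_n$, such that
\[
I(a;q)=\prod_{n\ne0}\prod_{j\geq 0}\hyp{q^ja^n}^{-f_{n,j}}.
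\]
\qed
\end{theorem}

Suppose that every $c_n$ vanishes at $q=\infty$. By \eqref{plog}, so does every
$F_n=f_n(q)/(1-q)$, and hence $f_n(q)$ is constant. This is the first identity
in \eqref{main}. The second follows from proposition \ref{dualprop}, because
$1/(1-q^{-1})=-q/(1-q)$. Thus
\begin{equation}\label{crit}
c_n(\infty)=0\text{ for all }n\ne0\quad\Longrightarrow\quad\eqref{main}.
\end{equation}

\subsection{A criterion}
For an integer $m$, let $m_-:=\max(-m,0)$. Define
\[
\kappa(\beta):=\sum_{\alpha\in\Delta}\binom{(\alpha,\beta)_-}{2}
-\sum_\mu\binom{(\mu,\beta)_-}{2}.
\]
We call $V$ {\em balanced} if it is self-dual and
$\sum_\mu(\mu,\beta)^2=2h(\beta,\beta)$ for all $\beta$. The adjoint
representation is balanced. So for balanced $V$ the quadratic terms in $\kappa$
cancel, leaving
\begin{equation}\label{kappa}
2\kappa(\beta)=\sum_{(\mu,\beta)>0}(\mu,\beta)
-\sum_{(\alpha,\beta)>0}(\alpha,\beta).
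\end{equation}

\begin{theorem}\label{critthm}
Suppose that $\kappa(\beta)>0$ for all nonzero $\beta\in\Qv$. Then \eqref{main}
holds. If $V$ is also balanced, then the series \eqref{defS} converges
absolutely and uniformly for $|a_i|\le1$.
\end{theorem}

\noindent{\em Proof:}
For $m\ge0$ we have
\begin{equation}\label{flip}
\hyp{q^{1-m}x}=q^{-\binom m2}\,\hyp{qx}\prod_{i=0}^{m-1}(q^i-x).
\end{equation}
Specialize $s=x_0$, so that $|s^\alpha|=1$ and $s^\alpha\ne1$ for all roots. By
\eqref{flip}, the coefficient of $a^n$ in the $\beta$-th term of \eqref{defS} is
holomorphic for $|q|<1$ and has order at least $\kappa(\beta)$ at $q=0$. For
$\beta=0$ and $n\neq0$ it also vanishes at $q=0$. The sum over $\beta$ converges
uniformly on circles $|q|=\text{const}$, and hence on discs. By proposition
\ref{dualprop}, all nonconstant coefficients of $I$ vanish at $q=\infty$. The
same is then true of $\log I$, and \eqref{crit} applies.

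Now let $V$ be balanced, and fix $q$ and $s$ as in proposition \ref{dualprop}.
By \eqref{flip}, for $|a_i|\le1$ the $\beta$-th term is bounded by a constant
times
\[
|q|^{\kappa(\beta)}\prod_\mu|s^\mu|^{(\mu,\beta)_-}
\prod_\alpha|s^\alpha|^{-(\alpha,\beta)_-}.
\]
The two products cancel, since
$\sum_\mu(\mu,\beta)_-\,\mu=-h\beta=\sum_\alpha(\alpha,\beta)_-\,\alpha$. By
\eqref{kappa}, $\kappa$ is linear on each cone of a finite rational fan. Being
positive, it is at least a positive multiple of $|\beta|$. \qed

\vspace{2mm}
\noindent
{\bf Remark 1:} Two known formulas serve as checks.

(a). For four copies of the two dimensional representation of $sl_2$, we find
$\kappa(m\alpha)=|m|$ and $H=(1-a_1a_2a_3a_4)/\prod_{i<j}(1-a_ia_j)$. Theorem
\ref{critthm} gives the evaluations of Askey--Wilson and Bailey.

(b). For $V=\g$ we have $\kappa=0$, and the same argument gives
$\deg f_n(q)\le1$. So $I$ is determined by its first two Taylor coefficients in
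$q$. By the theorems of Chevalley and Kostant, these are
$H=\prod_i(1-a^{m_i+1})^{-1}$ and $(a-1)H\sum_ia^{m_i}$, where the $m_i$ are the
exponents. We recover the Macdonald--Cherednik formula
$I=\prod_i\hyp{qa^{m_i}}/\hyp{a^{m_i+1}}$.

\subsection{$E_7$ with $3\cdot\fs$, and $E_6$ with $2\cdot\ts+2\cdot\tsb$}
\label{balsec}
Both representations are balanced. Let $\sigma$ be the sum of the weights of $V$
of positive height. For dominant $\beta$, equation \eqref{kappa} gives
$2\kappa(\beta)\ge(\sigma-2\rho,\beta)$. As $\kappa$ is $W$-invariant, it is
enough to see that $\sigma-2\rho$ has positive coefficients in the basis of
simple roots. By \S\ref{rootapp}, the coefficients are
\[
\begin{array}{c|c|c}
 & \sigma & 2\rho\\ \hline
E_7 & (36,57,72,108,87,60,33) & (34,49,66,96,75,52,27)\\
E_6 & (20,24,36,48,36,20) & (16,22,30,42,30,16)
\end{array}
\]
So both conclusions of theorem \ref{critthm} hold in these two cases.

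\subsection{$E_6$ with any four summands of dimension $27$}
Now let each of $V_1,\dots,V_4$ be $\ts$ or $\tsb$. When $V$ is not self-dual,
$\kappa$ takes negative values, and we have to verify \eqref{crit} differently.
We use only the reflection of $\hW$ in the wall $(\nu,\theta)=h=12$.

For a set $Y$ of weights of $V$, let $\sigma(Y)$ be its sum and
$a^Y:=\prod_{\mu\in Y}a_\mu$. Let $X$ consist of the $24$ weights with
$(\mu,\theta)=-1$. Then $\sigma(X)=-12\theta$ and
$a^X=A:=(a_1a_2a_3a_4)^6$. Put $U:=\prod_{\mu\in X}(1-a_\mu e^\mu)$, so that
$\tau_\theta(U)B_\theta=r_\theta U$. Suppose $(\nu,\theta)=12+k$. Applying
\eqref{R2} to $g=e^{\nu-12\theta}U$, and then \eqref{R1}, we get
\begin{equation}\label{s0}
\varphi(e^\nu U)=-q^k\varphi(e^{\nu-k\theta}U).
\end{equation}

Let $M(\nu)\in\Lambda[[a]]$ be the result of replacing $a_1$ by $a_1/q$ in
$\varphi(e^\nu)$. Write $\deg M(\nu)$ for the supremum of the $q$-degrees of its
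coefficients. For $Y\subset X$, let $j=j(Y)$ be the number of elements of $Y$
that belong to $V_1$. Expand \eqref{s0}, and note that
$\nu-k\theta+\sigma(X)=r_\theta\nu$. This gives
\begin{align}
(1-q^{k-6}A)\,M(\nu)={}&-\sum_{Y\ne\emptyset}(-1)^{|Y|}a^Yq^{-j}
M(\nu+\sigma(Y))\notag\\
&-\sum_{Y\ne X}(-1)^{|Y|}a^Yq^{k-j}M(\nu-k\theta+\sigma(Y)).\label{rec}
\end{align}
For $k\le5$, dividing by $1-q^{k-6}A$ does not raise degrees.

Define $\lev\nu:=\max_{\alpha\in\Delta}(\nu,\alpha)-12$. Both $\lev\nu$ and
$\deg M(\nu)$ are $W$-invariant, and $M(\nu)=0$ for singular $\nu$. We will use
the following upper bounds on pairings with a root $\alpha$. They follow from
\S\ref{rootapp}.
\begin{equation}\label{table}
\begin{array}{c|ccccc}
(\alpha,\theta) & 2&1&0&-1&-2\\ \hline
(\sigma(Y),\alpha) & -|Y| & 0 & 3+\min(j,1) & 9+\min(j,3) & |Y|\\
(\nu,\alpha) & 12+k & 11+k & 6+k & -1 & -12-k
\end{array}
\end{equation}
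In the last row, $\nu$ is dominant and regular with $\lev\nu=k$. Note also that
$|Y|\le18+\min(j,5)$ when $Y\ne X$.

\begin{proposition}\label{levprop}
Put $v(k):=0$ for $k\le0$, and $v(k):=1,2,3,5,7$ for $k=1,\dots,5$. If
$\lev\nu=k\le5$, then $\deg M(\nu)\le v(k)$.
\end{proposition}

\noindent{\em Proof:}
We may assume that $\nu$ is dominant and regular, and we use induction on $k$.
If $k<0$, then $\nu=\rho$ and $M(\nu)=1$.

If $k=0$, then \eqref{s0} says that $\varphi(e^\nu U)=0$. The terms
$Y=\emptyset$ and $Y=X$ combine to give $(1-q^{-6}A)M(\nu)$. By \eqref{table},
all other terms involve weights of negative level. So $\deg M(\nu)\le0$.

Let $1\le k\le5$. By \eqref{table}, the weights in the first sum of \eqref{rec}
have level less than $k$, so that sum has degree at most $v(k)$. A weight in the
second sum has level
\[
k'\le\max\bigl(-1,\ k-3+\min(j,1),\ k-4+\min(j,3),\ k-6+\min(j,5)\bigr)<k.
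\]
It remains to check that $k-j+v(k')\le v(k)$.
\begin{itemize}
\item If $k\le3$, then $k'\le\min(j,2)$, so $v(k')\le j$.
\item If $k=4$, then $k'\le\min(j+1,3)$, so $v(k')\le j+1$.
\item If $k=5$, then $k'\le2,3,3,4$ for $j=0$, $j=1$, $j=2$, $j\ge3$
respectively, so $v(k')\le j+2$. \qed
\end{itemize}

\begin{proposition}\label{Zprop}
For every nonempty set $Z$ of weights of $V_1$, we have
$\deg M(\rho+\sigma(Z))<|Z|$.
\end{proposition}

\noindent{\em Proof:}
Put $\nu:=\rho+\sigma(Z)$ and $k:=\lev\nu$. Roots have height at most $11$, and
$(\sigma(Z),\alpha)\le\min(|Z|,6)$. So $k\le\min(|Z|,6)-1$. Proposition
\ref{levprop} then gives the result unless $(k,|Z|)$ is $(4,5)$, $(5,6)$ or
$(5,7)$.

In these three cases the level is attained at $\theta$. The set $Z$ consists of
$k+1$ weights with $(\mu,\theta)=1$ and, in the last case, one weight orthogonal
to $\theta$. By \S\ref{rootapp}, the last row of \eqref{table} can therefore be
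replaced by
\[
12+k,\qquad 9+k,\qquad 7,\qquad -3,\qquad -12-k.
\]
Apply \eqref{rec} to $\nu$. The weights in the first sum have level at most
$k-1$, and $v(k-1)\le k$. The weights in the second sum have level
$k'\le\min(j,5)-1$, so that $v(k')\le j$. Hence $\deg M(\nu)\le k<|Z|$. \qed

\vspace{2mm}
Directly from the definitions,
\[
\frac{I(a_1,a_2,a_3,a_4;q)}{I(a_1/q,a_2,a_3,a_4;q)}
=1+\sum_{Z\ne\emptyset}(-a_1/q)^{|Z|}M(\rho+\sigma(Z)).
\]
By proposition \ref{Zprop}, the nonconstant coefficients of this series vanish
at $q=\infty$. So do the coefficients $(1-q^{-n_1})c_n$ of its logarithm. Thus
$c_n(\infty)=0$ whenever $n_1>0$. The argument applies equally to each of the
four summands, so \eqref{crit} gives \eqref{main}. Together with
\S\ref{balsec}, this proves our main result.

\begin{theorem}\label{excthm}
The identities \eqref{main} hold for $E_7$ with $V=3\cdot\fs$, and for $E_6$
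with $V=p\cdot\ts+(4-p)\cdot\tsb$, where $0\le p\le4$. For $E_7$, and for $E_6$
with $p=2$, the series \eqref{defS} converges absolutely for $|a_i|\le1$. \qed
\end{theorem}

We now insert the Hilbert series quoted in \S\ref{hilbapp}, using the monomial
$A$ and the list of monomials $\mathcal G$ defined there. Let $ds$ be the
normalized Haar measure on the compact torus $\TT_c\subset\TT$.

\begin{corollary}\label{ctcor}
In every case of theorem \ref{excthm}, for $|q|<1$ and $|a_i|<1$,
\[
\frac{\hyp{q}^r}{|W|}\int_{\TT_c}
\frac{\prod_{\alpha\in\Delta}\hyp{s^\alpha}}{\prod_\mu\hyp{a_\mu s^\mu}}\,ds
=\frac{\hyp{A}}{\prod_{m\in\mathcal G}\hyp{m}}.
\]
\qed
\end{corollary}

\begin{corollary}\label{sumcor}
Let $0<|q|<1$, and let $s^\alpha\notin q^{\ZZ}$ for all roots $\alpha$. Then
\[
\frac1{\hyp{q}^r}\sum_{\beta\in\Qv}
\frac{\prod_\mu\hyp{q^{1+(\mu,\beta)}a_\mu s^\mu}}
{\prod_{\alpha\in\Delta}\hyp{q^{1+(\alpha,\beta)}s^\alpha}}
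=\frac{\prod_{m\in\mathcal G}\hyp{qm}}{\hyp{qA}}.
\]
This holds for $|a_i|\le1$ in the case of $E_7$ and in the case of $E_6$ with
$p=2$. In the remaining cases it holds coefficientwise in $a$. \qed
\end{corollary}

\noindent
{\bf Remark 2:} The hypothesis of theorem \ref{critthm} is not necessary, as the
cases $p\neq2$ show. By theorem \ref{intthm}, \eqref{main} holds exactly when
all the polynomials $f_n(q)$ are constant. We do not know a classification of
the representations with this property.

\section{Appendix}

\subsection{}
The denominator identity for the untwisted affine algebra of $\g$
\cite[Chapter 12]{kac} is
\begin{equation}\label{denom}
\sum_{\nu\in P}J_\nu e^\nu
=D\,\hyp{q}^r\prod_{\alpha\in\Delta}\hyp{qe^\alpha},
\qquad D=e^\rho\prod_{\alpha>0}(1-e^{-\alpha}).
\end{equation}

\subsection{}\label{rootapp}
We number the simple roots as in Bourbaki. The representations $\ts$, $\tsb$ and
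$\fs$ are minuscule. For each root $\alpha$, the number of weights with
$(\mu,\alpha)=1$ is $6$, $6$ and $12$ respectively, and the same number have
$(\mu,\alpha)=-1$. The dual Coxeter numbers are $12$ for $E_6$ and $18$ for
$E_7$.

In a minuscule representation, the sum of the weights of positive height is
$\sum_ik_i\omega_i$, where $k_i$ counts the weights with height in $(0,1]$ and
$(\mu,\alpha_i)=1$. Indeed, all other contributions to the pairing with
$\alpha_i$ cancel in pairs $\{\mu,r_i\mu\}$.
\begin{itemize}
\item In $\fs$, the weights of height $\frac12$ are the three vectors
$\frac12(\pm\alpha_2\pm\alpha_5\pm\alpha_7)$ with exactly one minus sign. The
sum is $2(\omega_2+\omega_5+\omega_7)$.
\item In $\ts$, the weights of height $1$ are $\omega_1-\omega_3+\omega_6$ and
$\omega_3-\omega_4+\omega_5-\omega_6$. The sum is
$\omega_1+\omega_3+\omega_5+\omega_6$, and it is the same for $\tsb$.
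\end{itemize}

In $E_6$, the root $\theta$ has height $11$. The roots orthogonal to $\theta$
form a system $A_5$ and have height at most $5$. In $\ts$ or $\tsb$, for either
sign $\eta=\pm1$, the six weights with $(\mu,\theta)=\eta$ add up to
$3\eta\theta$ and are the weights of a six dimensional representation of $A_5$.
If $(\alpha,\theta)=0$, exactly one of them pairs to $1$ with $\alpha$. If
$(\alpha,\theta)=c=\pm1$, three of them pair to $c\eta$ with $\alpha$, and the
other three pair to $0$.

\subsection{}\label{hilbapp}
For the representations in theorem \ref{excthm}, the generators of the ring of
invariants and their single relation are listed in the gauge theory literature
\cite{cho,gn,nii}, on which the conjectures of \cite{os} are based. We have not
rederived these lists; they enter only in corollaries \ref{ctcor} and
\ref{sumcor}. They give
\[
H(a)=\frac{1-A}{\prod_{m\in\mathcal G}(1-m)},
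\]
where $A=(a_1a_2a_3)^{12}$ for $E_7$ and $A=(a_1a_2a_3a_4)^6$ for $E_6$. The
list $\mathcal G$ consists of the monomials, with multiplicity, of the following
sums of Schur polynomials. Here $s_{\lambda|\nu}$ is the product of $s_\lambda$
in the variables of the summands $\ts$ and $s_\nu$ in those of the summands
$\tsb$.
\[
\begin{array}{l|l}
E_7 & s_{11}+s_4+s_{33}+s_{422}+s_{444}+s_{666}\\[2pt]
E_6,\ p=4 & s_3+s_{222}+s_{3333}\\[2pt]
E_6,\ p=3 & s_{1|1}+s_{3|0}+s_{0|3}+s_{2|2}+s_{22|1}+s_{222|0}
+s_{221|2}+s_{333|3}\\[2pt]
E_6,\ p=2 & s_{1|1}+s_{3|0}+s_{0|3}+s_{2|2}+s_{22|1}+s_{1|22}+s_{21|21}
+s_{22|22}+s_{33|33}
\end{array}
\]
There are $36$ monomials for $E_7$ and $31$ for $E_6$. The cases $p=0,1$ follow
by the diagram automorphism.

\begin{thebibliography}{99}

\bibitem{aom} K. Aomoto, \emph{$q$-analogue of de Rham cohomology associated
with Jackson integrals I}, Proc. Japan Acad. Ser. A \textbf{66} (1990).

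\bibitem{cher} I. Cherednik, \emph{Double affine Hecke algebras and Macdonald's
conjectures}, Ann. of Math. \textbf{141} (1995).

\bibitem{cho} P. Cho, \emph{Moduli in exceptional SUSY gauge theories}, Phys.
Rev. D \textbf{57} (1998).

\bibitem{fgt} S. Fishel, I. Grojnowski and C. Teleman, \emph{The strong
Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math.
\textbf{168} (2008).

\bibitem{gswz} S. Garoufalidis, P. Scholze, C. Wheeler and D. Zagier, \emph{The
Habiro ring of a number field}, preprint (2024).

\bibitem{gr} G. Gasper and M. Rahman, \emph{Basic hypergeometric series}, 2nd
ed., Cambridge University Press, 2004.

\bibitem{gn} B. Grinstein and D. R. Nolte, \emph{Systematic study of theories
with quantum modified moduli II}, Phys. Rev. D \textbf{58} (1998).

\bibitem{gus1} R. A. Gustafson, \emph{A summation theorem for hypergeometric
series very-well-poised on $G_2$}, SIAM J. Math. Anal. \textbf{21} (1990).

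\bibitem{gus2} R. A. Gustafson, \emph{Some $q$-beta and Mellin--Barnes integrals
on compact Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{341}
(1994).

\bibitem{ito} M. Ito, \emph{Askey--Wilson type integrals associated with root
systems}, Ramanujan J. \textbf{12} (2006).

\bibitem{kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{ks} M. Kontsevich and Y. Soibelman, \emph{Cohomological Hall algebra,
exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun.
Number Theory Phys. \textbf{5} (2011).

\bibitem{kos} B. Kostant, \emph{On Macdonald's $\eta$-function formula, the
Laplacian and generalized exponents}, Adv. Math. \textbf{20} (1976).

\bibitem{mac} I. G. Macdonald, \emph{A formal identity for affine root systems},
in: Lie groups and symmetric spaces, Amer. Math. Soc. Transl. Ser. 2,
\textbf{210} (2003).

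\bibitem{nii} K. Nii, \emph{Confinement in 3d $\mathcal N=2$ exceptional gauge
theories}, preprint (2019).

\bibitem{os} T. Okazaki and D. J. Smith, \emph{3d exceptional gauge theories and
boundary confinement}, J. High Energy Phys. (2023).

\bibitem{tw} C. Teleman and C. Woodward, \emph{The index formula for the moduli
of $G$-bundles on a curve}, Ann. of Math. \textbf{170} (2009).

\bibitem{vis} S. Viswanath, \emph{Affine Hall--Littlewood functions for
$A_1^{(1)}$ and some constant term identities of Cherednik--Macdonald--Mehta
type}, arXiv preprint (2009).

\end{thebibliography}

\end{document}
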